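# Heavy range of the slow biased walk on Galton–Watson trees: all thresholds and optimal moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the edges that a randomly biased walk on a Galton–Watson tree crosses at least $k$ times during $n$ excursions, when the potential is in the boundary case with finite variance $\sigma^2$. For a non-arithmetic potential, we prove a law of large numbers that holds simultaneously for all $k=o(n)$, under a necessary and sufficient moment condition. For large $k$ the count is equivalent to $2D_\infty n/(\sigma^2k)$, where $D_\infty$ is the limit of the derivative martingale. This improves a theorem of Chen on $k=n^\theta$ and shows that its constant does not depend on $\theta$. We also find the almost sure lower and upper limits, which differ, and the oscillations that appear in the arithmetic case.

## 1 Introduction

Consider a real branching random walk $\mathcal E=(V(x),x\in\mathbb T)$ with $V(\rho)=0$. Its genealogy $\mathbb T$ is a locally finite supercritical Galton–Watson tree with root $\rho$. We write $|x|$ for the generation of $x$, $x^*$ for its parent, and $y\le x$ when $y$ is $x$ or an ancestor of $x$. Attach an extra vertex $\rho^*$ to the root and give each edge $(x^*,x)$ the conductance $e^{-V(x)}$. The randomly biased walk $(X_t)_{t\ge0}$ is the walk on this network, started at $\rho$. The law of $\mathcal E$ is $\mathbf P$, the annealed law is $\mathbb P$, and $\mathbb P^*$ is $\mathbb P$ conditioned on the survival of $\mathbb T$.

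Our standing assumption is the boundary case with finite variance:
$$\mathbf E\sum_{|x|=1}e^{-V(x)}=1,\quad \mathbf E\sum_{|x|=1}V(x)e^{-V(x)}=0,\quad \sigma^2:=\mathbf E\sum_{|x|=1}V(x)^2e^{-V(x)}\in(0,\infty).\tag{1.1}$$
Then $W_m:=\sum_{|x|=m}e^{-V(x)}\to0$ a.s. [Lyo97], and the walk is recurrent [LP92]. The derivative martingale $D_m:=\sum_{|x|=m}V(x)e^{-V(x)}$ converges a.s. to a finite limit $D_\infty\ge0$ [BK04]. Put $U:=W_1$ and $\widetilde U:=\sum_{|x|=1}V(x)_+e^{-V(x)}$. By [Aid13, Che15], $D_\infty>0$ a.s. on survival if
$$\mathbf E\big[U(\log_+U)^2+\widetilde U\log_+\widetilde U\big]<\infty,\tag{1.2}$$
and $D_\infty=0$ a.s. otherwise.

Define the law of $\xi$ by $Eg(\xi)=\mathbf E\sum_{|x|=1}e^{-V(x)}g(V(x))$, and let $\mathbb G$ be the closed group generated by its support. The potential is *non-arithmetic* if $\mathbb G=\mathbb R$. Otherwise $\mathbb G=d\mathbb Z$ for some $d>0$.

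Let $\overline L_x(t)$ count the steps from $x^*$ to $x$ up to time $t$, and let $\tau_n:=\inf\{t:\overline L_\rho(t)=n\}$. The heavy range is
$$R^{\ge k}(t):=\#\{x\in\mathbb T:\overline L_x(t)\ge k\}.$$

Hu and Shi [HS16] found the asymptotics of $\tau_n$, and Andreoletti and Chen [AC18] those of the range $R^{\ge1}$. For $\theta\in(0,1)$, Andreoletti and Diel [AD20] showed that $R^{\ge n^\theta}(\tau_n)=n^{1-\theta+o(1)}$. Andreoletti and Kagan [AK24] later gave logarithmic asymptotics under constraints on the potential. The closest result to ours is that of Chen [Che20]:
$$n^{\theta-1}R^{\ge n^\theta}(\tau_n)\longrightarrow\Lambda(\theta)D_\infty\quad\text{in probability},\tag{1.3}$$
where $\Lambda(\theta)$ is a sum of integrals of Brownian functionals. These works assume exponential moments for $\xi$. In addition, [Che20] assumes second moments for the offspring number and for a weighted version of $U$.

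Our constants come from a Markov chain $Y$ on $\{1,2,\dots\}$. Under its law $P_i$ it starts from $i$, and
$$Y_1=1+\mathrm{Poisson}(e^{-\xi}\Gamma_{i+1}),$$
where $\Gamma_j$ denotes an independent Gamma$(j,1)$ variable. Set
$$\psi(j):=\sum_{1\le l<j}\frac1l,\qquad \Delta:=\psi(Y_1)-\psi(Y_0),\qquad\delta(i):=E_i\Delta.$$
We shall see that $\delta>0$ and that $Y$ has a unique invariant measure $\pi$ with $\pi(\delta)=1$. Define
$$\lambda_k:=k\sum_{j\ge k}\frac{\pi(j)}j .$$

**Theorem 1.1.** *Assume (1.2) and $\mathbb G=\mathbb R$. Then $\lambda_k\in(0,\infty)$, $\lambda_k\to2/\sigma^2$, and for every $\varepsilon>0$,*
$$\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\mathbb P\Big(\max_{1\le k\le\gamma n}\Big|\frac knR^{\ge k}(\tau_n)-\lambda_kD_\infty\Big|>\varepsilon\Big)=0.$$
*In particular, whenever $k_n\to\infty$ and $k_n=o(n)$,*
$$\frac{k_n}{n}R^{\ge k_n}(\tau_n)\longrightarrow\frac2{\sigma^2}D_\infty\quad\text{in probability}.$$

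Thus $\Lambda(\theta)=2/\sigma^2$ for every $\theta$. The next theorem shows that the convergence is never almost sure.

**Theorem 1.2.** *Under the same assumptions, for any integers $1\le k_n=o(n)$, $\mathbb P^*$-a.s.,*
$$\liminf_{n\to\infty}\frac{k_nR^{\ge k_n}(\tau_n)}{n\lambda_{k_n}}=D_\infty,\qquad\limsup_{n\to\infty}\frac{k_nR^{\ge k_n}(\tau_n)}{n\lambda_{k_n}}=\infty.$$

This resembles the behaviour of $\sqrt m\,W_m$ found in [AS14, Hu15]. Now let $\mathcal N(t):=\#\{x\in\mathbb T:V(x)\le t\}$.

**Corollary 1.3.** *Under the same assumptions:*

1. *$e^{-t}\mathcal N(t)\to2D_\infty/\sigma^2$ a.s. as $t\to\infty$.*
2. *$\tau_n/(n\log n)\to4D_\infty/\sigma^2$ in probability.*
3. *If $1\le K_t=o(t/\log t)$, then in $\mathbb P^*$-probability,*
$$\max_{k\le K_t}\Big|\frac{k\log t}{t}R^{\ge k}(t)-\frac{\sigma^2\lambda_k}4\Big|\longrightarrow0.$$

Part 2 is the result of [HS16], now without exponential moments. Part 3 gives $R^{\ge k}(t)\sim t/(2k\log t)$ for $1\ll k\ll t/\log t$, an equivalent that does not depend on the law of the environment.

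Our last theorem describes what happens when each hypothesis of Theorem 1.1 is dropped.

**Theorem 1.4.** *The following limits hold in probability.*

1. *For all but countably many $t\in\mathbb R$, $R^{\ge ne^{-t}}(\tau_n)\to\mathcal N(t)$.*
2. *If (1.2) fails, then $k_nR^{\ge k_n}(\tau_n)/n\to0$ for all integers $1\le k_n=o(n)$.*
3. *Assume (1.2) and $\mathbb G=d\mathbb Z$. Let $p$ be the $d$-periodic function equal to $\frac{2d\,e^{-z}}{\sigma^2(1-e^{-d})}$ on $[0,d)$. Suppose that $k_n\to\infty$, $k_n=o(n)$, $\log k_n/\log n\to\theta\in[0,1]$, and $\log(n/k_n)$ stays bounded away from $d\mathbb Z$. Then*
$$\frac{k_n}nR^{\ge k_n}(\tau_n)-c_nD_\infty\to0,\qquad c_n:=\theta\,p\Big(\log\frac n{k_n}\Big)+(1-\theta)\lambda_{k_n}.$$
*Moreover, for each $\theta\in(0,1)$, the left side of (1.3) has no limit in probability.*

**Remark 1.5.** Non-arithmeticity is not listed among the hypotheses in the arXiv version of [Che20], but part 3 shows that (1.3) needs it. An arithmetic example with all moments finite is the binary tree with independent displacements $\pm d$ of probabilities $e^{\pm d}/4$, where $\cosh d=2$.

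### 1.1 Sketch of proofs and organisation of the paper

Write $L_x:=\overline L_x(\tau_n)$ and $f_k(j):=\frac kj\mathbf 1_{\{j\ge k\}}$. With sums taken over the visited vertices,
$$\frac knR^{\ge k}(\tau_n)=\frac1n\sum_xL_xf_k(L_x).$$
We compare all these sums with the single variable $\Xi_n:=\frac1n\sum_xL_x\delta(L_x)$.

**Proposition 1.6.** *Under (1.2), $\Xi_n\to D_\infty$ in probability.*

**Proposition 1.7.** *Under (1.2) and $\mathbb G=\mathbb R$, for every $\varepsilon>0$,*
$$\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\mathbb P\Big(\max_{k\le\gamma n}\Big|\frac knR^{\ge k}(\tau_n)-\lambda_k\Xi_n\Big|>\varepsilon\Big)=0.$$

Together with Lemma 2.3 below, these propositions give Theorem 1.1.

We never split the sums by generation. Their means are values of the Green function of $Y$, which we determine from a Tanaka-type identity for the submartingale $\psi(Y)$. Their fluctuations satisfy an exponential inequality whose error term does not depend on $k$.

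Several ideas are borrowed. The multi-type tree of local times and the chain $Y$ come from Aïdékon and de Raphélis [AdR17]. Conditioning on a fixed generation and using truncated moments is the method of Boutaud and Maillard [BM19], also used in [Che20]. Aïdékon, Da Silva and Hu [ADH24] use a related spine analysis for volumes of planar maps. Passing to limits of dilated invariant measures follows Babillot, Bougerol and Elie [BBE97].

Section 2 states the tools. Sections 3 and 4 prove the two propositions. Section 5 proves Theorem 1.4 and Corollary 1.3, and Section 6 proves Theorem 1.2. The lemmas are proved in Section 7 and in the Appendix. The letters $c,C$ denote positive constants whose values may vary.

## 2 Preliminary results

### 2.1 Edge local times and Many-to-One Lemma

Let $H_x:=\sum_{y\le x}e^{V(y)-V(x)}$. Given $\mathcal E$, the variable $L_x$ is a sum of $n$ independent copies of $\overline L_x(\tau_1)$, and (see [Che20, Section 1.1])
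$$\mathbb P\big(\overline L_x(\tau_1)\ge j\mid\mathcal E\big)=\frac{e^{-V(x)}}{H_x}\Big(1-\frac1{H_x}\Big)^{j-1},\qquad j\ge1.\tag{2.1}$$
Consequently,
$$\mathbb E[L_x\mid\mathcal E]=ne^{-V(x)},\qquad \operatorname{Var}(L_x\mid\mathcal E)\le2ne^{-V(x)}H_x,\qquad L_x/n\to e^{-V(x)}\ \text{ a.s.}\tag{2.2}$$

Call $L_x$ the *type* of $x$, and write $\mathbb P_i$ for the annealed law when $n=i$. The types form a multi-type Galton–Watson tree [AdR17]. Precisely, given $\mathcal G_m:=\sigma((x,V(x),L_x):|x|\le m)$, the typed subtrees rooted at the vertices $u$ of generation $m$ are independent, with laws $\mathbb P_{L_u}$. Under $\mathbb P_i$ and given $\mathcal E$, the first generation is negative multinomial. Equivalently, given also an independent $\Gamma_i$, its types are independent Poisson variables with means $e^{-V(x)}\Gamma_i$.

Size-biasing adds one to a Poisson variable and turns $\Gamma_i$ into $\Gamma_{i+1}$. By induction we get the Many-to-One formula: for $F\ge0$,
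$$\mathbb E_i\sum_{|x|=m}L_xF\big((L_y)_{y\le x}\big)=i\,E_iF(Y_0,\dots,Y_m).\tag{2.3}$$
In particular $\sum_{|x|=m}L_x$ is a martingale, and Doob's inequality gives
$$\mathbb P_i\big(\max_xL_x\ge b\big)\le i/b.\tag{2.4}$$

### 2.2 The Green function of $Y$

The three lemmas of this subsection use only (1.1) and are proved in the Appendix. Set
$$\|f\|:=\sum_{l\ge0}\max\{|f(j)|:l\le\psi(j)<l+1\}.$$
The sequence $\psi(j)-\log j$ increases from $0$ to Euler's constant and is within $1/j$ of its limit. In particular $\sup_k\|f_k\|<\infty$.

**Lemma 2.1.** *We have $\delta>0$, $\|\delta\|<\infty$ and, for all $i$,*
$$E_i[e^{|\Delta|}\mid\xi]\le e^{3+|\xi|},\qquad E_i[1\wedge(\Delta+\xi)^2\mid\xi]\le C(1+e^\xi)/i.$$

Hence, under every $P_i$, $|\Delta|$ is stochastically dominated by the square-integrable variable $\zeta:=3+|\xi|+\Gamma_1$. It also follows that $E_i|\Delta+\xi|\to0$ as $i\to\infty$.

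For integers $1\le i\le N$, let $T_N:=\inf\{m:Y_m>N\}$. It has finite mean because all transition probabilities are positive. Define
$$G_Nf(i):=E_i\sum_{m<T_N}f(Y_m),\quad h_N:=G_N\delta,\quad\mu_{i,N}(f):=\frac{G_Nf(i)}{h_N(i)},\quad \ell(i):=\Big\lfloor\log\frac Ni\Big\rfloor.$$

**Lemma 2.2.** *For all $\varepsilon>0$, $i\le N$ and $l\ge0$,*
$$\log(N/i)\le h_N(i)\le(1+\varepsilon)\log(N/i)+C_\varepsilon,\tag{2.5}$$
$$|\mu_{i,N}(f)|\le C\|f\|,\qquad G_N\mathbf 1_{\{\ell=l\}}(i)\le C\big(1+\min(\ell(i),l)\big).\tag{2.6}$$

**Lemma 2.3.**

1. *The chain $Y$ is recurrent, and its invariant measure can be normalised by $\pi(\delta)=1$. If $\|f\|<\infty$, then $\mu_{i,N}(f)\to\pi(f)$ as $i\to\infty$, uniformly in $N\ge i$. In particular $0<\lambda_k\le C$.*
2. *If $\mathbb G=\mathbb R$, then $\lambda_k\to2/\sigma^2$ and*
$$\eta(b):=\sup\{|\mu_{i,N}(f_k)-\lambda_k|:\ k\ge1,\ bk\le i\le N\}\to0\quad\text{as }b\to\infty.$$
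3. *If $\mathbb G=d\mathbb Z$, then $|\lambda_{k+1}-\lambda_k|\le C/k$. Moreover, let $k_n,c_n$ be as in Theorem 1.4(3), and let $i_n\le Kn$ with $K$ a fixed integer. If $\log(n/i_n)$ converges to a point of $\mathbb G$, then $\mu_{i_n,Kn}(f_{k_n})-c_n\to0$.*

### 2.3 A martingale decomposition

Fix $N$ and work under $\mathbb P_i$ with $i\le N$. Consider the finite tree
$$\mathcal T:=\{x:1\le L_y\le N\text{ for all }y\le x\}.$$
For $f\in\mathcal C:=\{\delta,f_1,f_2,\dots\}$, put
$$Z(f):=\frac1N\sum_{x\in\mathcal T}L_xf(L_x),\qquad g_f(j):=\mathbb E_jZ(f)=\frac jN\,h_N(j)\,\mu_{j,N}(f),$$
with $g_f(j)=0$ for $j=0$ and for $j>N$. The function $w(t):=t\log(e+1/t)$, $w(0):=0$, is increasing and concave. By Lemma 2.2, $g_f(j)\le C_0w(j/N)$ with $C_0$ independent of $f\in\mathcal C$. Therefore
$$S_x(f):=\sum_{y^*=x}g_f(L_y)\le B_x:=C_0\sum_{y^*=x}w(L_y/N).$$
For a function of the types of $x$ and its children, $\langle\cdot\rangle$ denotes the conditional mean given $L_x$.

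Call $\mathcal A\subset\mathcal T$ *predictable* if the membership of $x$ is determined by $(L_y)_{y\le x}$. Let $\mathcal L\subset\mathcal T$ be a predictable antichain, and let $\mathcal A$ consist of $\mathcal L$ and its descendants in $\mathcal T$. Since $g_f(L_x)=L_xf(L_x)/N+\langle S_x(f)\rangle$ on $\mathcal T$, telescoping gives
$$Z(f)=\frac1N\sum_{x\in\mathcal T\setminus\mathcal A}L_xf(L_x)+\sum_{u\in\mathcal L}g_f(L_u)+\sum_{x\in\mathcal A}\big(S_x(f)-\langle S_x(f)\rangle\big).\tag{2.7}$$
To control the last sum, define for $r\ge2$
$$\Theta_x:=B_x\big(1\wedge e^{\ell(L_x)/2}B_x\big),\qquad\Theta_x^r:=B_x\mathbf 1_{\{\ell(L_x)\le2\log r\}},$$
$$\mathrm{Err}_r(\mathcal A):=\sum_{x\in\mathcal A}\big(\Theta_x+\langle\Theta_x\rangle+\Theta_x^r+\langle\Theta_x^r\rangle\big).$$

**Lemma 2.4.** *Under (1.2), for all $\varepsilon>0$ and $r\ge2$,*
$$\mathbb E_i\sum_{x\in\mathcal T}\Theta_x\le\frac iN\Big(\varepsilon\log\frac Ni+C_\varepsilon\Big),\qquad\mathbb E_i\sum_{x\in\mathcal T}\Theta_x^r\le C\frac iN(\log r)^3.$$

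**Lemma 2.5.** *Under (1.2), for all $f\in\mathcal C$, $\varepsilon>0$, $r\ge2$ and predictable $\mathcal A$,*
$$\mathbb P_i\Big(\Big|\sum_{x\in\mathcal A}\big(S_x(f)-\langle S_x(f)\rangle\big)\Big|>\varepsilon+\mathrm{Err}_r(\mathcal A)\Big)\le2e^{-r\varepsilon},\tag{2.8}$$
$$-\frac1r\log\mathbb E_ie^{-rZ(f)}\ge g_f(i)-\frac iN\Big(\varepsilon\log\frac Ni+C_\varepsilon(\log r)^3\Big).\tag{2.9}$$
*Moreover,*
$$\mathbb P_1\big(\max_xL_x>N\big)\ge c/N.\tag{2.10}$$

## 3 Proof of Proposition 1.6

Proposition 1.6 is the case $F_n=\delta$, $c_n=1$ of the following lemma.

**Lemma 3.1.** *Assume (1.2). Let either $F_n=\delta$, or $F_n=f_{k_n}$ with $k_n=o(n)$. Let $(c_n)$ be bounded. Suppose that $\mu_{i_n,Kn}(F_n)-c_n\to0$ whenever $K$ is a fixed integer, $i_n\le Kn$, and $\log(n/i_n)$ converges to a point of $\mathbb G$. Then*
$$\frac1n\sum_xL_xF_n(L_x)-c_nD_\infty\to0\quad\text{in probability}.$$

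*Proof.* Take $N=Kn$. By (2.4), the event $\Omega_n:=\{\max_xL_x\le N\}$ has probability at least $1-1/K$. On it, $\frac1n\sum_xL_xF_n(L_x)=KZ(F_n)$.

Apply (2.7), multiplied by $K$, with $\mathcal L$ the $m$-th generation of $\mathcal T$. Set
$$\widehat W:=\sum_{u\in\mathcal L}\frac{L_u}n,\qquad\widehat D:=\sum_{u\in\mathcal L}\frac{L_u}n\log\frac N{L_u}.$$
Fix $m$ and let $n\to\infty$. By (2.2), on $\Omega_n$,
$$\widehat W=W_m+o(1),\qquad\widehat D=D_m+W_m\log K+o(1).\tag{3.1}$$

The first term of (2.7) tends to $0$, since $F_n(L_x)\to0$ for each of the finitely many $x$ with $|x|<m$.

All $V(u)$ belong to $\mathbb G$, so the second term is $(c_n+o(1))\sum_{u\in\mathcal L}\frac{L_u}nh_N(L_u)$. By (2.5), this sum lies between $\widehat D$ and $(1+\varepsilon)\widehat D+C_\varepsilon\widehat W$.

For the third term, use (2.8) with $r=\varepsilon^{-2}$. With probability at least $1-2e^{-1/\varepsilon}$, its modulus is at most $K\varepsilon+K\,\mathrm{Err}_r(\mathcal A)$. By Lemma 2.4,
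$$\mathbb E[K\,\mathrm{Err}_r(\mathcal A)\mid\mathcal G_m]\le2\varepsilon\widehat D+C_\varepsilon\widehat W.$$

Now use the conditional Markov inequality and (3.1), and let $n\to\infty$, $m\to\infty$, $\varepsilon\to0$ and $K\to\infty$, in this order. Since $W_m\to0$ and $D_m\to D_\infty$, the lemma follows. ∎

## 4 Proof of Proposition 1.7

For $a>1$, let $\mathcal K:=\{\lfloor a^j\rfloor,\lceil a^j\rceil:j\ge0\}$. Every positive integer $k$ satisfies $k^-\le k\le k^+\le ak^-$ for some $k^\pm\in\mathcal K$. Necessarily $k^\pm=k$ when $k<1/(a-1)$. As $(\lambda_k)$ converges,
$$\sup_k|\lambda_{k^\pm}-\lambda_k|\to0\quad\text{as }a\downarrow1.\tag{4.1}$$
The heavy range is monotone in $k$, and $(\Xi_n)$ is tight. It is therefore enough to fix $a$ and prove the proposition with $k$ restricted to $\mathcal K$.

Fix $\varepsilon>0$ and take $N=Kn$ again. Constants may now depend on $K$ and $a$. Let $q_0>\log K$ be a large power of $2$, and let $q$ range over the powers of $2$ with $q\ge q_0$ and $e^{3q}\le N$. The blocks
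$$\mathcal K_q:=\mathcal K\cap(Ne^{-6q},Ne^{-3q}]$$
cover $\mathcal K\cap[1,Ne^{-3q_0}]$, and $\#\mathcal K_q\le Cq$.

Let $\mathcal L_q$ be the set of $u\in\mathcal T$ that are the first on their ancestral line to have type at most $Ne^{-q}$. The associated sets $\mathcal A_q$ decrease with $q$. By (2.5),
$$q\,\mathbb E\sum_{u\in\mathcal L_q}\frac{L_u}N\le\mathbb E\sum_{u\in\mathcal L_q}\frac{L_u}N\log\frac N{L_u}\le\mathbb E\sum_{u\in\mathcal L_q}g_\delta(L_u)\le\mathbb EZ(\delta)\le C.\tag{4.2}$$
We apply (2.7) at $\mathcal L_q$, to $f=\delta$ and to every $f_k$ with $k\in\mathcal K_q$. Call a quantity *negligible* if it tends to $0$ in probability as $n\to\infty$ and then $q_0\to\infty$.

**Before the line.** If $x\in\mathcal T\setminus\mathcal A_q$, then $L_x>Ne^{-q}$, so $f_k(L_x)\le e^{-2q}$ for $k\in\mathcal K_q$. By (2.6),
$$G_N\mathbf 1_{(Ne^{-q},N]}(n)\le Cq.\tag{4.3}$$
Hence the supremum over $q$ and $k\in\mathcal K_q$ of the first term of (2.7) has mean at most $C\sum_qqe^{-2q}$.

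For $f=\delta$, note that $Ne^{-q}\ge N^{2/3}$. The supremum over $q$ of the first term thus has mean at most $C\|\delta\mathbf 1_{(N^{2/3},\infty)}\|$. Both suprema are negligible.

**After the line.** Use (2.8) with $r=q$. Outside an event of probability $C\sum_qqe^{-\varepsilon q}$, every third term under consideration has modulus at most $\varepsilon+\mathrm{Err}_q(\mathcal A_q)$.

Apply Lemma 2.4 to the subtrees rooted on $\mathcal L_{q_0}$ for the terms $\Theta_x$, and on $\mathcal L_q$ for the terms $\Theta^q_x$. With (4.2), this gives for every $\varepsilon'>0$
$$\mathbb E\sup_q\mathrm{Err}_q(\mathcal A_q)\le C\varepsilon'+\frac{C_{\varepsilon'}}{q_0}+C\sum_q\frac{(\log q)^3}q.$$
Since $q$ runs over powers of $2$, this supremum is negligible.

**On the line.** Set $Z_q:=\sum_{u\in\mathcal L_q}g_\delta(L_u)$. If $k\in\mathcal K_q$ and $L_u\ge Ne^{-2q}$, then $L_u\ge e^qk$. So Lemma 2.3(2) gives
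$$\Big|\sum_{u\in\mathcal L_q}g_{f_k}(L_u)-\lambda_kZ_q\Big|\le\eta(e^{q_0})Z_q+CO_q,\qquad O_q:=\sum_{u\in\mathcal L_q}w\Big(\frac{L_u}N\Big)\mathbf 1_{\{L_u<Ne^{-2q}\}}.$$
For a step of $Y$ from above $Ne^{-q}$ to below $Ne^{-2q}$, we have $|\Delta|>q$ and $\log(e+N/Y_1)\le3|\Delta|$. By (2.3) and (4.3),
$$\mathbb E\sum_qO_q\le C\sum_qq\,E[\zeta;\zeta>q]\le C\,E[\zeta^2;\zeta>q_0].$$
Thus $\sup_qO_q$ is negligible.

Combining the three steps, with probability tending to one in the iterated limit,
$$|Z(\delta)-Z_q|\le2\varepsilon,\qquad|Z(f_k)-\lambda_kZ_q|\le2\varepsilon+\eta(e^{q_0})Z_q$$
for all $q$ and all $k\in\mathcal K_q$. Since $Z(\delta)$ is tight and $\varepsilon$ is arbitrary, the maximum of $|Z(f_k)-\lambda_kZ(\delta)|$ over $k\in\mathcal K\cap[1,Ne^{-3q_0}]$ is negligible.

On $\Omega_n$ we have $KZ(f_k)=kR^{\ge k}(\tau_n)/n$ and $KZ(\delta)=\Xi_n$. Letting $K\to\infty$ completes the proof. ∎

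## 5 Proofs of Theorem 1.4 and Corollary 1.3

*Proof of Theorem 1.4.* (1) For all but countably many $t$, a.s. no vertex has potential $t$. Fix such a $t$. By (2.2), the number of $x$ with $|x|<m$ and $L_x\ge ne^{-t}$ tends to $\#\{|x|<m:V(x)\le t\}$. This equals $\mathcal N(t)$ for large $m$, because $W_m\to0$. By (2.4), the probability given $\mathcal G_m$ that some $x$ with $|x|\ge m$ has $L_x\ge ne^{-t}$ is at most $e^t\sum_{|u|=m}L_u/n$, which tends to $e^tW_m$. Let $m\to\infty$.

(2) Follow the proof of Lemma 3.1 with $F_n=f_{k_n}$. The generations before $m$ contribute $o(1)$ to $KZ(F_n)$. By Lemma 2.2, the remaining part has conditional mean at most $C(\widehat D+\widehat W)$ given $\mathcal G_m$. Conclude by (3.1) and $D_\infty=0$.

(3) The limit follows from Lemmas 2.3(3) and 3.1. Now take $k_n=\lceil n^\theta\rceil$ and the two subsequences $n_l^\pm:=\lfloor e^{(ld\pm\varepsilon)/(1-\theta)}\rfloor$, along which the same proofs apply. The function $p$ jumps by $2d/\sigma^2$ at $0$, whereas $|\lambda_{k+1}-\lambda_k|\le C/k$. Therefore
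$$c_{n_l^+}-c_{n_l^-}=2\theta d/\sigma^2+O(\varepsilon)+o(1).$$
For small $\varepsilon$ this rules out convergence, as $D_\infty>0$ on survival. ∎

*Proof of Corollary 1.3.* (1) Take finitely many $t\ge\log(2/\gamma)$ allowed in Theorem 1.4(1), put $k=\lceil ne^{-t}\rceil$, and let $n\to\infty$. Then let the finite set increase to a dense set. Since $\mathcal N$ is right-continuous,
$$\mathbf P\Big(\sup_{t\ge\log(2/\gamma)}\big|e^{-t}\mathcal N(t)-2D_\infty/\sigma^2\big|>\varepsilon\Big)$$
is at most the upper limit in Theorem 1.1. Let $\gamma\downarrow0$.

(2) We have $\tau_n=2\sum_xL_x=2\sum_{k\ge1}R^{\ge k}(\tau_n)$. For fixed small $\gamma$, the terms $k>\gamma n$ sum to at most $R^{\ge\gamma n}(\tau_n)\max_xL_x$. This is $O(n)$ in probability, by Theorem 1.4(1) and (2.4). For the other terms, use Theorem 1.1 and $\sum_{k\le\gamma n}\lambda_k/k\sim2\sigma^{-2}\log n$.

(3) Define $n(t)$ by $\tau_{n(t)}\le t<\tau_{n(t)+1}$. By (2) and monotonicity, $n(t)\log t/t\to\sigma^2/(4D_\infty)$ in $\mathbb P^*$-probability. Apply Theorem 1.1 at $n=\lfloor bt/\log t\rfloor$, for $b$ in a fine finite grid of a large compact subset of $(0,\infty)$. The claim follows because the heavy range increases with time. ∎

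## 6 Proof of Theorem 1.2

### 6.1 The lower limit

By Theorem 1.1 the ratio converges a.s. along a subsequence, so its lower limit is at most $D_\infty$. For the converse, we use $R^{\ge k}(\tau_n)\ge R^{\ge k^+}(\tau_{n^-})$ and (4.1). It suffices to show, for each grid $\mathcal K$, that a.s.
$$\lim_{\gamma\downarrow0}\ \liminf_{n\to\infty,\,n\in\mathcal K}\ \min_{k\in\mathcal K,\,k\le\gamma n}\Big(\frac knR^{\ge k}(\tau_n)-\lambda_kD_\infty\Big)\ge0.\tag{6.1}$$

Let $m$ run over the powers of $2$, and set $\mathcal S_m:=\{x:|x|\le m,\ \max_{y\le x}V(y)\le m^3\}$. We claim that a.s., for large $m$,
$$\sup_{l\ge m}W_l\le m^{-1/4},\qquad\sum_{|x|\le m,\ x\notin\mathcal S_m}(1+|V(x)|)e^{-V(x)}\le m^{-1/4}.\tag{6.2}$$
For the first bound, restrict $W_l$ to the ancestral lines staying above $-\alpha$. This gives a supermartingale. Its mean at time $m$ is the probability that the random walk with step $\xi$ stays above $-\alpha$ until time $m$, which is at most $C_\alpha m^{-1/2}$ [Koz76]. Now use Doob's inequality, the Borel–Cantelli lemma and $\inf_xV(x)>-\infty$. The second sum has mean at most $Cm\cdot m^{1/2}\cdot(m/m^6)^{1/2}=C/m$, by the Cauchy–Schwarz and Kolmogorov inequalities for the same walk. This proves (6.2).

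Next, $\mathbf E\#\mathcal S_m\le(m+1)e^{m^3}$. By (2.2) and Chebyshev's inequality, the property
$$|L_xe^{V(x)}/n-1|\le n^{-1/4}\quad\text{for all }x\in\mathcal S_m\tag{6.3}$$
fails with probability at most $2(m+1)^2e^{2m^3}n^{-1/2}$. Hence a.s. it holds for all large $n\in\mathcal K$ and all $m\le(\log n)^{1/4}$.

**Thresholds $k\ge n(\log n)^{-1/20}$.** Take the largest $m\le(\log n)^{1/4}$. For large $n$ we have $k/n>m^{-1/4}$. By (6.2), every $x$ with $e^{-V(x)}\ge k/n$ then lies in $\mathcal S_m$. So (6.3) yields
$$R^{\ge k}(\tau_n)\ge\mathcal N\big(\log((1-n^{-1/4})n/k)\big).$$
Corollary 1.3(1) gives (6.1) in this range.

**Thresholds $k<n(\log n)^{-1/20}$.** Take $N=n$, $r=(\log\log n)^2$, and the largest $m\le(\log\log n)^{1/4}$. Let
$$\mathcal U:=\{u\in\mathcal S_m:|u|=m,\ 1\le L_u\le n\}.$$
Given $\mathcal G_m$, the variable $kR^{\ge k}(\tau_n)/n$ is at least a sum of independent variables indexed by $u\in\mathcal U$, distributed as $Z(f_k)$ under $\mathbb P_{L_u}$. By (2.9) and Chernoff's bound,
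$$\frac knR^{\ge k}(\tau_n)\ge\sum_{u\in\mathcal U}\Big[g_{f_k}(L_u)-\frac{L_u}n\Big(\varepsilon\log\frac n{L_u}+C_\varepsilon(\log r)^3\Big)\Big]-\varepsilon\tag{6.4}$$
except with probability $e^{-r\varepsilon}$. These probabilities are summable over the pairs $k\le n$ in $\mathcal K$. So a.s. (6.4) holds for all large $n\in\mathcal K$ and all such $k$.

By (6.2) and (6.3), $\mathcal U$ is eventually the whole $m$-th generation of $\mathcal S_m$, and
$$\sum_{u\in\mathcal U}\frac{L_u}n\log\frac n{L_u}\to D_\infty,\qquad(\log r)^3\sum_{u\in\mathcal U}\frac{L_u}n\to0.$$
Moreover, $L_u/k\ge\frac12e^{-m^3}(\log n)^{1/20}\to\infty$. By Lemma 2.3(2) and (2.5), $g_{f_k}(L_u)\ge(\lambda_k-o(1))\frac{L_u}n\log\frac n{L_u}$ uniformly in $u$ and $k$. Insert this in (6.4) and let $\varepsilon\downarrow0$ to obtain (6.1).

### 6.2 The upper limit

For one excursion, let $\mathcal R:=R^{\ge1}(\tau_1)$, and let $M$ be the largest integer $b$ such that $kR^{\ge k}(\tau_1)\ge b$ for all $k\le b$. For integers $N\ge2$,
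$$\mathbb E[\mathcal R\wedge N]\le C\log N,\qquad\mathbb P(M\ge N)\ge c/N.\tag{6.5}$$
Indeed, (2.4) gives $\mathbb E[\mathcal R\wedge N]\le1+G_Nf_1(1)$, and Lemma 2.2 applies. For the second bound, Theorem 1.1 provides $c'>0$ such that, for all large $j$,
$$\mathbb P\big(kR^{\ge k}(\tau_j)\ge c'j\text{ for all }k\le c'j\big)\ge c'.$$
Apply this to the subtree of the first vertex, in breadth-first order, whose type exceeds $CN$, where $C$ is a large constant. By (2.10), such a vertex exists with probability at least $c/N$.

We now extract independent excursions from the walk. Wait until it enters a new vertex other than $\rho$ and $\rho^*$, and follow it until it steps back to the parent of that vertex. Then wait for the next new vertex, and repeat. The environment below a new vertex is independent of the past. Under $\mathbb P$, these pieces therefore give i.i.d. copies $(\mathcal R_i,M_i)$ of $(\mathcal R,M)$. There are infinitely many pieces on survival. On extinction we complete the sequence with independent copies.

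Put $\Sigma_i:=1+\mathcal R_1+\dots+\mathcal R_i$. By (6.5), truncation and Markov's inequality,
$$\limsup_{i\to\infty}\mathbb P(\Sigma_i>b\,i\log i)\le C/b.$$
On the event $\{\sum_i1/\Sigma_i<\infty\}$, the averages of $\mathbf 1_{\{\Sigma_i>bi\log i\}}$ with the non-summable weights $1/(i\log i)$ tend to $1$. By Fatou's lemma, this event has probability at most $C/b$ for every $b$. Hence $\sum_i1/\Sigma_i=\infty$ a.s. The conditional Borel–Cantelli lemma and (6.5) now give
$$\limsup_{i\to\infty}M_i/\Sigma_{i-1}=\infty\quad\text{a.s.}$$

On survival, let $n_i$ be the index of the excursion that contains the $i$-th piece. Then $n_i\to\infty$ and $R^{\ge1}(\tau_{n_i-1})\le\Sigma_{i-1}$. By Section 6.1 with $k=1$, the ratio $n_i/\Sigma_{i-1}$ is $\mathbb P^*$-a.s. bounded. Thus $\limsup_i M_i/n_i=\infty$. Finally, $k_{n_i}R^{\ge k_{n_i}}(\tau_{n_i})\ge M_i$ as soon as $M_i\ge k_{n_i}$. This proves Theorem 1.2. ∎

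## 7 Proofs of Lemmas 2.4 and 2.5

*Proof of Lemma 2.4.* Fix $j\le N$, and put $t:=j/N$, $l:=\ell(j)$ and $Q_l:=(1+l)U+\widetilde U$. Since $w(st)\le sw(t)+ts\log_+(1/s)$,
$$\sum_{|y|=1}w(te^{-V(y)})\le CtQ_l.$$
By Jensen's inequality, $\mathbb E_j[B_\rho\mid\mathcal E]\le CtQ_l$.

For the second moment, condition also on $\Gamma_j$. By concavity, the conditional mean of $B_\rho$ is at most $C(1+\Gamma_j/j)tQ_l$. On the integers, $w(\cdot/N)$ is Lipschitz with constant $w(1/N)$. So the conditional variance is at most $Cw(1/N)^2U\Gamma_j$. Also $jw(1/N)^2\le Ct^2(1+l)^2$, because $\log(e+N)\le\log j+\log(e+1/t)$. Hence
$$\mathbb E_j[B_\rho^2\mid\mathcal E]\le Ct^2\big(Q_l^2+(1+l)^2U\big).$$

As $t\le e^{-l}$, these two moment bounds give $\mathbb E_jB_\rho\le Ct(1+l)$ and $\mathbb E_j\Theta_\rho\le Ct\beta_l$, where
$$\beta_l:=\mathbf E\big[Q_l(1\wedge e^{-l/2}Q_l)\big]+(1+l)^2e^{-l/2}.$$
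We have $Q_l\le2\max((1+l)U,\widetilde U)$, together with
$$\sum_l(1+l)\big(1\wedge(1+l)e^{-l/2}U\big)\le C(1+\log_+U)^2,\qquad\sum_l\big(1\wedge e^{-l/2}\widetilde U\big)\le C(1+\log_+\widetilde U).$$
So $\sum_l\beta_l<\infty$ by (1.2). Finally, (2.3) and (2.6) give
$$\mathbb E_i\sum_{x\in\mathcal T}\Theta_x\le C\frac iN\sum_l\beta_l\big(1+\min(\ell(i),l)\big),\qquad\mathbb E_i\sum_{x\in\mathcal T}\Theta_x^r\le C\frac iN\sum_{l\le2\log r}(1+l)^2.$$
Splitting the first series at a large fixed $l$ finishes the proof. ∎

*Proof of Lemma 2.5.* Let $\Phi(t):=t\wedge t^2$. For $t\ge0$,
$$e^{t-\Phi(t)}\le1+t,\qquad e^{-t}\le1-t+\Phi(t).$$
Let $S_x:=\sum_{y^*=x}g(L_y)$, where $g=g_f$ or $g(j)=j/N$. By these inequalities, for every $r>0$ the variables
$$\exp\big(r(S_x-\langle S_x\rangle)-\Phi(rS_x)\big)\quad\text{and}\quad\exp\big(-r(S_x-\langle S_x\rangle)-\langle\Phi(rS_x)\rangle\big)$$
have conditional mean at most $1$ given $L_x$.

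Explore $\mathcal T$ in breadth-first order, revealing the types of the children of one vertex at a time. The partial products of either family over a predictable set form a nonnegative supermartingale. By Fatou's lemma, the full products have mean at most $1$. For $g=g_f$,
$$\Phi(rS_x)\le\Phi(rB_x)\le r(\Theta_x+\Theta_x^r),\tag{7.1}$$
and (2.8) follows from Markov's inequality.

Next, set $Z:=g(i)+\sum_{x\in\mathcal T}(S_x-\langle S_x\rangle)$ and $J:=\sum_{x\in\mathcal T}\langle\Phi(rS_x)\rangle$. If $g=g_f$, then $Z=Z(f)$. If $g(j)=j/N$, then $NZ$ is the sum of the types exceeding $N$ among the children of vertices of $\mathcal T$. In both cases $Z\ge0$, so $e^{-rZ}\le e^{-rZ-J}+J$. The second supermartingale yields
$$\mathbb E_ie^{-rZ}\le e^{-rg(i)}+\mathbb E_iJ.\tag{7.2}$$

Take $g=g_f$. Treating the cases $i/N\ge r^{-2}$ and $i/N<r^{-2}$ separately, we get $\Phi(rg_f(i))\le Cr\frac iN\log r$. In (7.2), bound $e^{-rg_f(i)}$ by $1-rg_f(i)+\Phi(rg_f(i))$, and bound $\mathbb E_iJ$ by (7.1) and Lemma 2.4. The inequality $\log t\le t-1$ then gives (2.9).

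Finally, take $g(j)=j/N$ and $i=1$. Under $\mathbb P_j$ and given $\mathcal E$, the variable $NS_\rho$ has mean $jU$ and second moment at most $2j^2U(1+U)$. By (2.3) and (2.6),
$$\mathbb E_1J\le\frac{Cr}N\sum_l(1+l)\,\mathbf E\big[U\big(1\wedge re^{-l}(1+U)\big)\big].$$
By (1.2) and dominated convergence, the series tends to $0$ with $r$. Fix $r\le1$ such that $\mathbb E_1J\le r/(4N)$ for all $N$. Then (7.2) gives
$$\mathbb P_1(Z>0)\ge1-e^{-r/N}-\frac r{4N}\ge\frac r{4N},$$
which is (2.10). ∎

## A Appendix: results on the chain $Y$

Let $P$ be the transition operator of $Y$. We use Dynkin's formula: if $|F|\le C(1+\psi)$, then $G_N(PF-F)(i)=E_iF(Y_{T_N})-F(i)$. In particular,
$$h_N(i)=E_i\psi(Y_{T_N})-\psi(i).$$

### A.1 Proof of Lemma 2.1

Let $\gamma_0$ be Euler's constant. For $v>0$,
$$E\psi(1+\mathrm{Poisson}(v))=\int_0^1\frac{1-e^{-vs}}s\,ds=\gamma_0+\log v+I(v),\qquad I(v):=\int_v^\infty\frac{e^{-s}}s\,ds.$$
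Since $E\log\Gamma_{i+1}=\psi(i+1)-\gamma_0$ and $E\xi=0$,
$$\delta(i)=\frac1i+E\,I(e^{-\xi}\Gamma_{i+1})>0.$$
Use the classical bound $I(v)\le\log(1+1/v)$, the identity $E[1/\Gamma_{i+1}]=1/i$, and Jensen's inequality. They give $\delta(i)\le1/i+E\log(1+e^\xi/i)$. Hence $\|\delta\|\le C(1+E\xi^2)$.

Put $Q:=Y_1e^\xi/i$ and $v:=(1+e^\xi)/i$. Direct computation gives
$$E_i[Q\mid\xi]=1+v,\qquad\operatorname{Var}(Q\mid\xi)\le2v,\qquad E_i[1/Y_1\mid\xi]\le e^\xi/i.$$
The first inequality of the lemma follows from $e^{|\Delta|}\le e\,(Y_1/i+i/Y_1)$. The second is trivial if $v>1$. If $v\le1$, it follows from $1\wedge|\Delta+\xi|\le2|Q-1|+1/i+1/Y_1$. ∎

### A.2 Proof of Lemma 2.2

Let $\phi(z):=\log(1+e^z)$ and $\omega(z,u):=\phi(z+u)-\phi(z)-u\phi'(z)\ge0$. For $s\in\mathbb R$ and $z=\psi(j)-s$, set
$$\kappa_s(j):=E_j\phi(z+\Delta)-\phi(z)=\phi'(z)\delta(j)+E_j\omega(z,\Delta)\ge0.\tag{A.1}$$
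The function $\phi$ is convex and $1$-Lipschitz, and $Y_{T_N}>i$. So Dynkin's formula gives
$$\phi'(\psi(i)-s)\le\mu_{i,N}(\kappa_s)\le1.\tag{A.2}$$
For $z\in[0,1]$ we have $\omega(z,u)\ge c(1\wedge u^2)$. Also $\inf_jE_j[1\wedge\Delta^2]>0$, since the terms are positive and tend to $E[1\wedge\xi^2]>0$. Therefore
$$\mu_{i,N}(s\le\psi\le s+1)\le C\quad\text{for all }s,\tag{A.3}$$
which proves the first part of (2.6).

Decomposing at the last step before $T_N$ and using (A.3), we get for $b>0$
$$E_i\big(\psi(Y_{T_N})-\psi(N)-b\big)_+\le\varepsilon_b\,h_N(i),\qquad\varepsilon_b:=C\sum_{l\ge0}E(\zeta-b-l)_+.\tag{A.4}$$
Here $\varepsilon_b\to0$ as $b\to\infty$, because $E\zeta^2<\infty$. Thus
$$\log(N/i)\le h_N(i)\le\log(N/i)+1+b+\varepsilon_bh_N(i),$$
which gives (2.5).

By (A.3) and (2.5), $G_N\mathbf 1_{\{\ell=l\}}(i)\le C(1+\ell(i))$. The strong Markov property at the entrance time into $\{\ell=l\}$ then gives the bound $C(1+l)$. ∎

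### A.3 Proof of Lemma 2.3

**Part 1.** By (2.6), there is a $b$ such that $\mu_{1,N}(\delta\mathbf 1_{(b,\infty)})\le1/2$ for all $N$. Then $G_N(\delta\mathbf 1_{[1,b]})(1)\ge h_N(1)/2\to\infty$. So the irreducible chain $Y$ is recurrent.

By (A.3), the measures $\mu_{i,N}$ have pointwise limit points as $i\to\infty$. Along such a subsequence, $\mu_{i,N}(f)$ converges to the integral of $f$ whenever $\|f\|<\infty$. By Fatou's lemma, each limit point $\mu$ satisfies $\mu P\le\mu$. By recurrence, $\mu$ is invariant and is determined up to a factor. Since $\mu(\delta)=1$, all limit points equal $\pi$.

**Limits of shifted measures.** Consider any sequence of triples $(s,i,N)$ with
$$s\to\infty,\qquad\psi(i)-s\to\infty,\qquad N\ge i.\tag{A.5}$$
By (A.3), along a subsequence the image of $\mu_{i,N}$ under $j\mapsto\psi(j)-s$ converges vaguely to a measure $\nu$. The masses that $\nu$ gives to unit intervals are bounded.

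Let $F$ be continuous with compact support. Eventually $F(\psi(j)-s)=0$ for all $j\ge i$, and Dynkin's formula gives $\mu_{i,N}(P[F(\psi-s)])=\mu_{i,N}(F(\psi-s))$. As $j\to\infty$, $E_jF(z+\Delta)\to EF(z-\xi)$ uniformly in $z$. Also $|E_jF(z+\Delta)|\le C\,E\mathbf 1_{\{\zeta\ge|z|-C\}}$. Passing to the limit yields $\nu(F)=\nu(EF(\cdot-\xi))$.

Thus $u(y):=\nu(F(\cdot+y))$ is a bounded continuous solution of $u(y)=Eu(y-\xi)$. The Choquet–Deny theorem [CD60] states that every element of $\mathbb G$ is a period of such a function. Hence $\nu$ is invariant under translation by $\mathbb G$.

Let $\kappa(z):=E\omega(z,-\xi)$. Since $\int\omega(z,u)\,dz=u^2/2$, we have $\int\kappa=\sigma^2/2$. We claim that for bounded continuous $\chi$,
$$\mu_{i,N}\big(\chi(\psi-s)\kappa_s\big)\to\nu(\chi\kappa).\tag{A.6}$$
The first term of (A.1) contributes at most $C\|\phi'(\psi-s)\delta\|$, which tends to $0$. The second term converges to $\kappa(z)$ uniformly in $z$ as $j\to\infty$. It is dominated by $\bar\omega(z):=E[\omega(z,\zeta)+\omega(z,-\zeta)]$, which has integral $E\zeta^2$. Moreover $\bar\omega(z+v)\le e^{|v|}\bar\omega(z)$, because $|\phi'''|\le\phi''$. So the suprema of $\bar\omega$ over the intervals $[l,l+1]$ are summable, and (A.6) follows from (A.3).

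Taking $\chi=1$ and using (A.2), we get $\nu(\kappa)=1$.

**Part 2.** If $\mathbb G=\mathbb R$, then $\nu$ is a multiple of Lebesgue measure, and $\nu(\kappa)=1$ forces $\nu(dz)=2\sigma^{-2}dz$. Let $F_0(z):=e^{-z}\mathbf 1_{\{z\ge0\}}$. As $k\to\infty$, $f_k=(1+o(1))F_0(\psi-\psi(k))$ uniformly. Hence
$$\mu_{i,N}(f_k)\to2/\sigma^2\quad\text{as }k\to\infty\text{ and }i/k\to\infty.$$
Choosing $i=i(k)$ large enough and using Part 1, we deduce that $\lambda_k\to2/\sigma^2$. To see that $\eta(b)\to0$, take any sequence with $i/k\to\infty$. Along a subsequence, $k$ is either constant or tends to infinity, and both cases have been treated.

**Part 3.** By (2.3) and (2.1), $P_1(Y_m=j)/j=\mathbb E_1\#\{|x|=m:L_x=j\}$ is nonincreasing in $j$. Doeblin's ratio limit theorem for recurrent chains states that
$$\frac{\sum_{m\le b}P_1(Y_m=j)}{\sum_{m\le b}P_1(Y_m=1)}\longrightarrow\frac{\pi(j)}{\pi(1)}\quad\text{as }b\to\infty.$$
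So $\pi(j)/j$ is nonincreasing. Since $\pi([j/2,j])\le C$ by (A.3),
$$\pi(j)\le C/j.\tag{A.7}$$
Therefore $\lambda_{k+1}-\lambda_k=\lambda_{k+1}/(k+1)-\pi(k)=O(1/k)$.

Now let $\mathbb G=d\mathbb Z$. Take a Lipschitz function $F$ with values in $[0,1]$ that equals $F_0$ outside $[-\varepsilon,\varepsilon]$, and set
$$\chi:=\frac{2d}{\sigma^2}\sum_{l\in\mathbb Z}F(\cdot+ld).$$
The function $\kappa_0(z):=E(z-\xi)_+-z_+$ is affine between consecutive points of $d\mathbb Z$ and has integral $\sigma^2/2$. So $\sum_l\kappa_0(\cdot+ld)$ is the constant $\sigma^2/(2d)$. The same holds for $\kappa=\kappa_0*\phi''$. Since $\nu$ is $d$-periodic, it follows that $\nu(F)=\nu(\chi\kappa)$.

Put $\Psi_s:=(\phi\chi)(\psi-s)$. As $\chi$ is Lipschitz and $d$-periodic,
$$P\Psi_s-\Psi_s=\chi(\psi-s)\kappa_s+e_s,\qquad|e_s(j)|\le C\,E_j\big[\phi(\psi(Y_1)-s)(1\wedge|\Delta+\xi|)\big].$$
Let $s\ge0$ and $l\le\psi(j)<l+1$. Lemma 2.1 and the Cauchy–Schwarz inequality given $\xi$ bound the right side by
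$$C\,E\big[(1+l+|\xi|)\,e^{-(l-\xi_+)_+/2}\big].$$
This is summable in $l$, because $E\xi^2<\infty$. By dominated convergence, $\|e_s\|\to0$ as $s\to\infty$.

Apply Dynkin's formula to $\Psi_s$ and use (A.6). Note that $\phi(z)-z\to0$ at $+\infty$, and that $h_N(i)\ge c$ by (A.3), since $G_N\mathbf 1_{\{i\}}(i)\ge1$. We obtain, along every sequence satisfying (A.5),
$$\mu_{i,N}(F(\psi-s))=A(s,s)+o(1),\tag{A.8}$$
where
$$A(s,t):=\frac{E_i\big[(\psi(Y_{T_N})-t)\,\chi(\psi(Y_{T_N})-s)\big]-(\psi(i)-t)\,\chi(\psi(i)-s)}{h_N(i)}.$$
The function $A$ is $d$-periodic in $s$ and affine in $t$. We use this twice.

First, if $s,s'\to\infty$ with $s-s'\in d\mathbb Z$, then
$$\pi(F(\psi-s))-\pi(F(\psi-s'))\to0.\tag{A.9}$$
To see this, choose $i=N$ so large that $\psi(i)/\max(s,s')\to\infty$ and that $\mu_{i,N}$ is within $o(1)$ of $\pi$ on both functions. By (A.8), $A(s,\cdot)$ is bounded at $s$ and at a point of $s+d\mathbb Z$ near $\psi(i)/2$. Its slope is therefore $O(1/\psi(i))$, and (A.9) follows from (A.8).

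Second, take $i=i_n$, $N=Kn$ and $s=\psi(k_n)$. Choose $s'\in s+d\mathbb Z$ tending to infinity so slowly that $s'=o(\log n)$ and $\mu_{i,N}(F(\psi-s'))-\pi(F(\psi-s'))\to0$. By (A.8) and (A.9),
$$A(s,s')=\pi(F(\psi-s))+o(1).$$
Under $P_i$, the process $\psi(Y)-\psi(i)$ converges in finite-dimensional distributions to a centred random walk on $d\mathbb Z$. As $N/i$ is bounded, $T_N$ is tight. So the distance from $\psi(Y_{T_N})-\psi(i)$ to $d\mathbb Z$ tends to $0$ in probability. The variables $\psi(Y_{T_N})-\psi(i)$ are uniformly integrable by (A.4). Hence
$$A(s,\psi(i))=\chi(\psi(i)-s)+o(1)=\chi(\log(n/k_n))+o(1).$$
Since $(s-s')/(\psi(i)-s')\to\theta$, affine interpolation in (A.8) gives
$$\mu_{i,N}(F(\psi-s))=\theta\,\chi(\log(n/k_n))+(1-\theta)\,\pi(F(\psi-s))+o(1).$$
For small $\varepsilon$ we have $\chi(\log(n/k_n))=p(\log(n/k_n))$. By (A.7), $\pi(F(\psi-s))=\lambda_{k_n}+O(\varepsilon)+o(1)$. Choose $F\le F_0$, then $F\ge F_0$, and let $\varepsilon\downarrow0$. This gives $\mu_{i_n,Kn}(f_{k_n})-c_n\to0$. ∎
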